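# Arc-transitive Cayley digraphs of finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xia and Zhou proved that a connected arc-transitive circulant decomposes uniquely into a normal circulant, complete graphs and an edgeless graph, and they determined its automorphism group. We extend this theorem from cyclic groups to all finite abelian groups. The normal circulant is replaced by a Cayley digraph of a group whose cyclic Sylow subgroups are all normal in the full automorphism group of that digraph. The main tool is a structure theorem for Schur rings over any abelian group with a cyclic Sylow subgroup. As applications, we classify the connected arc-transitive Cayley digraphs of $\mathbb Z_m\oplus\mathbb Z_q^2$, where $q$ is a prime not dividing $m$, and we extend the CI-property of arc-transitive circulants to non-cyclic groups.

## 1. Introduction

All groups and digraphs are finite. Abelian groups are written additively and identified with their groups of translations. We put $L^\#=L\setminus\{0\}$.

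For $\emptyset\ne S\subseteq G$, the digraph $\operatorname{Cay}(G,S)$ has arcs $(x,x+s)$ with $x\in G$ and $s\in S$. It is connected if and only if $\langle S\rangle=G$, and it is then strongly connected. It is *normal* if $G$ is normal in its automorphism group. A digraph is *twin-free* if distinct vertices have distinct out-neighbourhoods. For $\operatorname{Cay}(G,S)$ this means that
$$\operatorname{rad}(S)=\{g\in G:S+g=S\}$$
is trivial. We write $\times$ for the tensor product of digraphs and $\Sigma[\overline K_b]$ for the lexicographic product with the edgeless graph of order $b$. A single loop counts as a connected arc-transitive digraph.

### Known results

Building on Kovács [8] and Li [11], Li, Xia and Zhou [13, Theorem 1.1] proved that every connected arc-transitive circulant has a unique expression
$$(\Gamma_0\times K_{n_1}\times\dots\times K_{n_r})[\overline K_b].$$
Here $\Gamma_0\not\cong C_4$ is a connected arc-transitive normal circulant, $n_i\ge4$, and the tensor factors have pairwise coprime orders. The automorphism group is $\operatorname{Sym}(b)\wr(\operatorname{Aut}\Gamma_0\times\prod_i\operatorname{Sym}(n_i))$. This is still the structure theorem used in current work, for example [7]. For non-cyclic abelian groups there are results under stronger hypotheses, such as 2-arc-transitivity [12].

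The proof in [13] rests on the theory of Schur rings over cyclic groups, due to Leung and Man [10] and to Evdokimov and Ponomarenko [3]. For an abelian group with a cyclic Sylow $p$-subgroup $P$, Wielandt [16, Theorem 25.4] treated the primitive Schur rings. When $|P|=p$, decomposition results were obtained by Evdokimov, Kovács and Ponomarenko [2, §6] and by Muzychuk and Somlai [14]. I know of no earlier structure theorem that allows both an arbitrary cyclic $P$ and an arbitrary abelian complement.

### New results

Call a connected arc-transitive Cayley digraph of an abelian group *reduced* if it is twin-free and is not isomorphic to $\Sigma\times K_n$ for any digraph $\Sigma$ and any $n\ge4$.

**Theorem A.** *Let $\Gamma=\operatorname{Cay}(G,S)$ be a connected arc-transitive Cayley digraph of an abelian group $G$. Put $B=\operatorname{rad}(S)$ and $b=|B|$. There is a decomposition*
$$G/B=G_0\oplus L_1\oplus\dots\oplus L_r,\qquad S/B=S_0+L_1^\#+\dots+L_r^\#,$$
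*with $r\ge0$, $n_i=|L_i|\ge4$ and $\Gamma_0=\operatorname{Cay}(G_0,S_0)$ reduced, such that the following hold.*

1. *$\Gamma\cong(\Gamma_0\times K_{n_1}\times\dots\times K_{n_r})[\overline K_b]$. In any such expression with $\Gamma_0$ reduced and all $n_i\ge4$, the integer $b$, the multiset $\{n_1,\dots,n_r\}$ and the isomorphism type of $\Gamma_0$ are determined by the isomorphism type of $\Gamma$.*
2. *If $m_n$ is the number of indices $i$ with $n_i=n$, then*
$$\operatorname{Aut}\Gamma\cong\operatorname{Sym}(b)\wr\Big(\operatorname{Aut}\Gamma_0\times\prod_n\big(\operatorname{Sym}(n)\wr\operatorname{Sym}(m_n)\big)\Big).$$
3. *Every cyclic Sylow subgroup $P$ of $G_0$ is normal in $\operatorname{Aut}\Gamma_0$. It is the only normal cyclic subgroup of order $|P|$ in $\operatorname{Aut}\Gamma_0$.*

If $G$ is cyclic, the summands have coprime orders and part 3 says that $\Gamma_0$ is a normal circulant. So Theorem A contains [13, Theorem 1.1]. The uniqueness statements agree because a connected arc-transitive normal circulant other than $C_4$ is reduced: it is twin-free by [13, Lemma 5.2], and its metabelian automorphism group cannot contain $\operatorname{Sym}(4)$.

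Part 3 is the heart of Theorem A. It fails for non-cyclic Sylow subgroups, and it fails for the nilpotent group $Q_8\times\mathbb Z_3$ (see §6). We deduce it from the next theorem, which involves no transitivity assumption. The terminology is recalled in §2.

**Theorem B.** *Let $G=P\oplus H$ be abelian, where $P\neq0$ is a cyclic Sylow $p$-subgroup. For every Schur ring $\mathcal A$ over $G$, one of the following holds.*

- **(i)** *$\mathcal A$ is a proper generalized wreath product.*
- **(ii)** *$G=L\oplus M$ for $\mathcal A$-subgroups $L,M$ with $P\le L$ and $|L|\ge4$. The basic sets are the sets $T'$ and $L^\#+T'$, where $T'$ runs over the basic sets in $M$.*
- **(iii)** *$P$ and $H$ are $\mathcal A$-subgroups, and $P$ is the unique normal cyclic subgroup of order $|P|$ in $\operatorname{Aut}\mathcal A$.*

The proofs of Theorems A and B use neither the classification of Schur rings over cyclic groups nor that of finite simple groups.

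The next theorem describes reduced digraphs in terms of permutation groups on the non-cyclic part of $G$ alone. We write $Y_{(0)}$ for the stabilizer of $0$ in a permutation group $Y$.

**Theorem C.** *Let $G=\mathbb Z_m\oplus D$ be abelian with $\gcd(m,|D|)=1$, and let $\Gamma=\operatorname{Cay}(G,S)$ be reduced. Then there are a group $Y$ with $D\le Y\le\operatorname{Sym}(D)$, a subgroup $J\le\mathbb Z_m^\times$, a homomorphism $f\colon Y\to\mathbb Z_m^\times/J$ that is trivial on $D$, and elements $c\in\mathbb Z_m^\times$ and $d\in D$, such that*
$$\operatorname{Aut}\Gamma=\{(x,v)\mapsto(ux+t,v^y):y\in Y,\ u\in f(y),\ t\in\mathbb Z_m\},$$
$$S=\{(uc,d^y):y\in Y_{(0)},\ u\in f(y)\}.$$
*Conversely, for any such data, the second formula defines an arc-transitive Cayley digraph.*

We do not classify the groups $Y$ for arbitrary $D$. For $D=\mathbb Z_q^2$, only one family of non-normal reduced digraphs appears.

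**Theorem D.** *Let $q$ be a prime not dividing $m$. A reduced Cayley digraph of $\mathbb Z_m\oplus\mathbb Z_q^2$ is non-normal if and only if $q\ge5$ and its connection set is*
$$(cJ\times\ell_1^\#)\cup(cuJ\times\ell_2^\#),$$
*where $\ell_1\ne\ell_2$ are subgroups of order $q$, $J\le\mathbb Z_m^\times$, $c,u\in\mathbb Z_m^\times$ and $u^2\in J$.*

Recall that $\operatorname{Cay}(G,S)$ is a *CI-digraph* if $\operatorname{Cay}(G,S)\cong\operatorname{Cay}(G,T)$ implies that an automorphism of $G$ maps $S$ to $T$. A group $D$ is a *$\mathrm{CI}^{(2)}$-group* if the simultaneous version always holds: whenever one permutation of $D$ maps $\operatorname{Cay}(D,S_i)$ to $\operatorname{Cay}(D,T_i)$ for all $i$, one automorphism of $D$ maps $S_i$ to $T_i$ for all $i$.

**Theorem E.** *Let $D$ be an abelian $\mathrm{CI}^{(2)}$-group of square-free exponent, and let $\gcd(m,|D|)=1$. Then every connected arc-transitive Cayley digraph of $\mathbb Z_m\oplus D$ is a CI-digraph.*

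The case $D=0$ is [13, Theorem 1.3]. By [5], one may take $D=\mathbb Z_q^k$ with $q$ an odd prime and $k\le5$. In contrast to results on arbitrary Cayley digraphs, such as [9], $m$ may be divisible by arbitrarily high prime powers.

## 2. Preliminaries

A *Schur ring* $\mathcal A$ over an abelian group $G$ is given by a partition of $G$ into *basic sets* with the following properties. The set $\{0\}$ is basic. The negative of a basic set is basic. For basic sets $T,T'$, the number of representations $g=t+t'$ with $t\in T$ and $t'\in T'$ depends only on the basic set containing $g$.

The *rank* is the number of basic sets. An *$\mathcal A$-set* is a union of basic sets, and an *$\mathcal A$-subgroup* is a subgroup that is an $\mathcal A$-set. The group $\operatorname{Aut}\mathcal A$ consists of the common automorphisms of the digraphs $\operatorname{Cay}(G,T)$ with $T$ basic. It preserves the coset partition of every $\mathcal A$-subgroup. If $G\le X\le\operatorname{Sym}(G)$, the orbits of $X_{(0)}$ are the basic sets of a Schur ring.

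A set is *$V$-invariant* if it is a union of cosets of the subgroup $V$. For $\mathcal A$-subgroups $V\le U$, we call $\mathcal A$ a *$U/V$-wreath product* if every basic set outside $U$ is $V$-invariant. It is a *proper generalized wreath product* if this holds with $V\ne0$ and $U\ne G$.

We use the following standard facts; see [16, Chapter IV] and [2, 4].

**(F1)** If $T,T'$ are $\mathcal A$-sets, so are $T+T'$, $\langle T\rangle$ and $\operatorname{rad}(T)$. The function $g\mapsto|T\cap(T+g)|$ is constant on basic sets.

**(F2)** Let $U$ be an $\mathcal A$-subgroup. The basic sets in $U$ form a Schur ring $\mathcal A_U$. The images of all basic sets form a Schur ring $\mathcal A_{G/U}$, and preimages of $\mathcal A_{G/U}$-sets are $\mathcal A$-sets. The nonempty intersections of a given basic set with the cosets of $U$ all have the same size.

**(F3)** (Schur.) Multiplication by an integer coprime to $|G|$ permutes the basic sets.

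**(F4)** (Schur–Wielandt.) Let $T$ be an $\mathcal A$-set, $p$ a prime, and $\Omega=\{g:p^jg=0\}$. Then
$$\{p^jx:x\in T,\ |T\cap(x+\Omega)|\not\equiv0\pmod p\}$$
is an $\mathcal A$-set. Indeed, it is the support modulo $p$ of the $p^j$-th convolution power of the indicator function of $T$.

**(F5)** (Duality.) Call characters $\chi,\psi$ equivalent if $\sum_{t\in T}\chi(t)=\sum_{t\in T}\psi(t)$ for all basic sets $T$. The classes form a Schur ring $\widehat{\mathcal A}$ over the character group $\widehat G$. The map $U\mapsto U^\perp$ is an inclusion-reversing bijection from the $\mathcal A$-subgroups to the $\widehat{\mathcal A}$-subgroups. Moreover, $\mathcal A$ is a $U/V$-wreath product if and only if $\widehat{\mathcal A}$ is a $V^\perp/U^\perp$-wreath product.

We also use two theorems of Burnside. A transitive group of prime degree $p$ is 2-transitive or has a normal Sylow $p$-subgroup. A group in which a Sylow $p$-subgroup is central in its normalizer has a normal $p$-complement.

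## 3. Proof of Theorem B

Throughout this section, $G=P\oplus H$ with $P$ cyclic of order $p^k>1$ and $p\nmid|H|$, and $\mathcal A$ is a Schur ring over $G$.

Write $x=x_P+x_H$. Then $x_P\in\langle x\rangle$, and $x_H\in\langle p^jx\rangle$ for all $j$. Let $P_j$ be the subgroup of order $p^j$. We say that $x$ has *level* $j$ if $x_P$ has order $p^j$. The elements of level at most $j$ form the subgroup $H_j=P_j+H$.

For $T\subseteq G$ put
$$\partial T=\{x\in T:x+P_1\not\subseteq T\}.$$
By (F4), **if $T$ is an $\mathcal A$-set, then so is $p\,\partial T=\{px:x\in\partial T\}$.**

Let $L$ be the smallest $\mathcal A$-subgroup containing $P_1$, and let $M$ be the largest $\mathcal A$-subgroup contained in $H$. By (F1), every $\mathcal A$-set in $H$ lies in $M$, and every $P_1$-invariant $\mathcal A$-set is $L$-invariant.

Let the units modulo $p^k$ act on $G$ by $x^u=ux_P+x_H$. By (F3) and the Chinese remainder theorem, they permute the basic sets. Hence a unit that maps one point of a basic set $T$ into $T$ stabilizes $T$.

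For $1\le j\le k$, let $\mathcal U_j$ be the group of units congruent to $1$ modulo $p^j$. It fixes $H_j$ pointwise. The $\mathcal U_j$-orbit of an element $x$ of level $l>j$ is $x+P_{l-j}$.

The first lemma is Wielandt's [16, Theorem 25.4]. We include the short proof.

**Lemma 1.** *If $0$ and $G$ are the only $\mathcal A$-subgroups, then $|G|=p$ or $\mathcal A$ has rank $2$.*

*Proof.* Let $T\ne\{0\}$ be basic. Then $\operatorname{rad}(T)=0$, so $\partial T\ne\emptyset$. The set $p\,\partial T$ generates an $\mathcal A$-subgroup inside $pG\ne G$, so $\partial T\subseteq P_1$. In particular, every basic set meets $P_1$.

Suppose $G\ne P_1$. Since $T$ generates $G$, it is not contained in $P_1$, so it contains a full $P_1$-coset. As $|\partial T|<p$, we get $|T\setminus\partial T|>|T|/2$. Thus $|T\cap(T+g)|>|T|/2$ for $g\in P_1$, and by (F1) for all $g\in G$. Summing over $g$ gives $|T|>|G|/2$. Only one basic set can be this large. ∎

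**Lemma 2.** *Let $T$ be a basic set with $\partial T\ne\emptyset$. Let $i$ and $j$ be the least and greatest levels occurring in $T$.*

- **(a)** *If $i\le1$, then $\partial T\subseteq P_1+M$.*
- **(b)** *If $i\ge2$, then $\partial T$ is the set of elements of level $i$ in $T$, and $T\cap(x+P_1)=\{x\}$ for each $x\in\partial T$. Moreover, $|T+L|=p|T|$.*
- **(c)** *If $j\ge1$, then more than half of the elements of $T$ have level $j$.*

*Proof.* Put $e=\max(i,1)$. The group $\mathcal U_e$ fixes a point of $T$, so it stabilizes $T$. Hence $\partial T\subseteq H_e$.

(a) The $\mathcal A$-set $p\,\partial T$ lies in $H$, hence in $M$. So $x_H\in M$ and $x_P\in P_1$ for each $x\in\partial T$.

(b) Let $T^*$ be the union of the images of $T$ under $\mathcal U_{i-1}$. All its elements have level at least $i$, so $T^*$ is $P_1$-invariant, and therefore $T^*\ne T$. Since $|\mathcal U_{i-1}:\mathcal U_i|=p$, the set $T^*$ is the union of exactly $p$ basic sets of size $|T|$.

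If $x\in T$ has level $i$, its $\mathcal U_{i-1}$-orbit $x+P_1$ has exactly one point in each of these basic sets. This proves the assertions about $\partial T$. It also shows that the $\mathcal A$-set $T+L$ contains $T^*$. As $T^*$ is $L$-invariant, $T+L=T^*$.

(c) Put $W=\langle T\rangle$. The subgroup $W\cap H_{j-1}$ has index $p$ in $W$. Let $W'$ be the largest $\mathcal A$-subgroup contained in it. Then $T\cap W'=\emptyset$ and $p\,\partial T\subseteq W'$, so $\partial T\subseteq P_j+W'$.

Let $V$ be an $\mathcal A$-subgroup with $W'<V\le W$. It contains an element of level $j$, so it contains $P_j$ and hence $\partial T$. Thus $T\subseteq V$ and $V=W$. Lemma 1 therefore applies to the Schur ring induced on $W/W'$.

Put $n=|W/W'|$. If $n=p$, then $W'=W\cap H_{j-1}$ and all of $T$ has level $j$. Otherwise $T$ maps onto $(W/W')^\#$, with fibres of equal size by (F2). The proportion of elements of level $j$ in $T$ is then $(n-n/p)/(n-1)>1/2$. ∎

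**Lemma 3.** *$\mathcal A$ is an $M/(L\cap M)$-wreath product.*

*Proof.* We prove the dual statement first. Let $L'$ be the smallest $\mathcal A$-subgroup containing $P$, and let $M'$ be the largest $\mathcal A$-subgroup contained in $pG=H_{k-1}$. We claim that $\mathcal A$ is an $(L'+M')/L'$-wreath product.

Let $T$ be a basic set that is not $L'$-invariant, and put $R=\operatorname{rad}(T)$. Then $P\not\le R$, so $R\le pG$ and $G/R$ has a nontrivial cyclic Sylow $p$-subgroup. The image $\overline T$ of $T$ in $G/R$ has trivial radical, so $\partial\overline T\ne\emptyset$, where $\partial$ is taken in $G/R$. The preimage of $p\,\partial\overline T$ is an $\mathcal A$-set inside $pG$, so it lies in $M'$. Thus some $x\in T$ has $px\in M'$. Then $x\in P+M'$, and so $T\subseteq L'+M'$. This proves the claim.

Apply the claim to $\widehat{\mathcal A}$. The Sylow $p$-subgroup of $\widehat G$ is $H^\perp$, and $p\widehat G=P_1^\perp$. So the roles of $L'$ and $M'$ are played by $M^\perp$ and $L^\perp$ respectively. Hence $\widehat{\mathcal A}$ is an $(L\cap M)^\perp/M^\perp$-wreath product, and (F5) gives the lemma. ∎

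**Lemma 4.** *Suppose that $\mathcal A_L$ has rank $2$ and $L\ne P_1$. Then every basic set outside $L+M$ is $L$-invariant. Every basic set in $(L+M)\setminus M$ has the form $L^\#+T'$ with $T'$ a basic set in $M$.*

*Proof.* Note that $L\cap M=0$. Put $n=|L|$. Let $T$ be a basic set with $\partial T\ne\emptyset$, and let $\lambda$ be the common size of its nonempty intersections with $L$-cosets. The number $|T\cap(T+g)|$ is constant for $g\in L^\#$, and its sum over $L^\#$ is $|T|(\lambda-1)$. Hence
$$\frac{|T\cap(T+g)|}{|T|}=\frac{\lambda-1}{n-1}\qquad(g\in L^\#).\tag{1}$$

Suppose that the least level $i$ in $T$ is at least $2$. By Lemma 2(b), $\lambda=n/p>1$, and $T\cap(T+g)=T\setminus\partial T$ for $g\in P_1^\#$. By (1), the proportion of elements of $T$ of level greater than $i$ is $(n/p-1)/(n-1)$. This is positive and less than $1/2$, contradicting Lemma 2(c).

Hence $i\le1$, and Lemma 2(a) gives
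$$\partial T\subseteq P_1+M.\tag{2}$$
In particular $T\subseteq L+M$, which proves the first assertion.

Now let $T$ be any basic set in $(L+M)\setminus M$. It is not $L$-invariant, because it misses $M$. So (1) and (2) apply. The set $(T+M)\cap L$ is a nonempty $\mathcal A$-set not containing $0$, so it equals $L^\#$. Hence $T\not\subseteq P_1+M$, and $T\ne\partial T$.

Consider an $L$-coset meeting $T$. It meets $P_1+M$ in a single $P_1$-coset, so by (2) it contains $\kappa<p$ points of $\partial T$. Its other $\lambda-\kappa$ points of $T$ form full $P_1$-cosets. Thus $\kappa$ is the residue of $\lambda$ modulo $p$, and it does not depend on the coset. Since $T\ne\partial T$, we have $\lambda-\kappa\ge p>\kappa$.

Therefore $|T\setminus\partial T|>|T|/2$, and (1) with $g\in P_1^\#$ gives $\lambda>n/2$. So no $L$-coset meets two different basic sets in $(L+M)\setminus M$. It follows that $T=L^\#+T'$, where $T'=(T+L)\cap M$ is an $\mathcal A$-set. Finally, $T'$ is basic, since $L^\#+T''$ is an $\mathcal A$-set for every basic $T''\subseteq T'$. ∎

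**Lemma 5.** *Suppose that $L=P_1$. Let $T$ be a basic set with $\partial T\ne\emptyset$ and least level $i$. Then $\partial T=T$ and $T\subseteq P+M$.*

*If $i\ge2$, then all of $T$ has level $i$, and the nonempty sets $T\cap(h+P)$, $h\in H$, are orbits of a group $J$ of units modulo $p^i$. Either $p\nmid|J|$, or*
$$p=2,\quad i\ge3,\quad J=\{1,u\},\quad u=-1+\varepsilon2^{i-1},\quad\varepsilon\in\{0,1\}.\tag{3}$$

*Proof.* Since $P_1$ is an $\mathcal A$-subgroup, (F2) gives $\partial T=T$. For $i\le1$ we are done by Lemma 2(a).

Let $i\ge2$. By Lemma 2(b), all of $T$ has level $i$. The units modulo $p^i$ act on $H_i$; let $J$ be the stabilizer of $T$. These units act regularly on the generators of $P_i$, so $J$ acts regularly on each nonempty $T\cap(h+P)$. By Lemma 2(b), $1+p^{i-1}\notin J$.

If $p$ is odd, or if $p^i=4$, then $1+p^{i-1}$ generates the only subgroup of order $p$ in the unit group, so $p\nmid|J|$. If $p=2$ and $i\ge3$, every unit of order $4$ has square $1+2^{i-1}$, and so the elements of $J$ have order at most $2$. The other two involutions are $-1$ and $-1+2^{i-1}$, and their product is $1+2^{i-1}$. Hence $J=1$ or (3) holds.

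It remains to prove $T\subseteq P+M$. If $p\nmid|J|$, then (F4) shows that $p^iT$ is an $\mathcal A$-set. It lies in $H$, hence in $M$, and we are done.

Assume (3). Let $z$ be the involution of $P$, and let $h=x_H$ with $x\in T$. For $g\in\{2h,2h+z\}$ put
$$E_g=\{(s,t)\in T\times T:s+t=g\}.$$
The commuting involutions $(s,t)\mapsto(t,s)$ and $(s,t)\mapsto(s^u,t^u)$ give an action of the Klein four-group on $E_g$. The first has no fixed point, because $2s$ has level $i-1\ge2$. The second has none, because $s^u\ne s$.

Their product fixes exactly the pairs $(s,s^u)$ in $E_g$. We have $s+s^u=2s_H+\varepsilon z$, and doubling is injective on $H$. So there are exactly two such pairs when $g=2h+\varepsilon z$, and none for the other value of $g$. Thus one of $|E_{2h}|$ and $|E_{2h+z}|$ is $2$ modulo $4$, and the other is $0$ modulo $4$.

Hence $2h$ and $2h+z$ lie in different basic sets. The basic set $T_1$ containing $2h$ therefore has $2h\in\partial T_1$, and its least level is $0$. Lemma 2(a) gives $2h\in M$, so $h\in M$. ∎

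**Proof of Theorem B.** Assume that (i) fails.

*Step 1: a dichotomy.* Since $M\ne G$, Lemma 3 gives $L\cap M=0$. A proper $\mathcal A$-subgroup of $L$ does not contain $P_1$, so it lies in $H$ and hence in $L\cap M=0$. By Lemma 1 there are two cases.

- *$L\ne P_1$ and $\mathcal A_L$ has rank $2$.* By Lemma 4 and the failure of (i), $G=L\oplus M$. Then $P\le L$, and $|L|$ is a proper multiple of $p$. Lemma 4 gives (ii).
- *$L=P_1$.* Let $W$ be the $\mathcal A$-subgroup generated by $P_1$ and all basic sets $T$ with $\partial T\ne\emptyset$. Then $\mathcal A$ is a $W/P_1$-wreath product, so $W=G$. By Lemma 5, $W\le P+M$. Hence $H=M$ is an $\mathcal A$-subgroup.

From now on assume the second case.

*Step 2: $P$ and $pP$ are $\mathcal A$-subgroups.* By (F5), $\widehat{\mathcal A}$ is not a proper generalized wreath product, so Step 1 applies to it.

Suppose that it is in the first case. Then $\widehat G=L_*\oplus M_*$ for $\widehat{\mathcal A}$-subgroups $L_*,M_*$, where $L_*$ is minimal and $|L_*|$ is a proper multiple of $p$. By the modular law, $M_*$ is a maximal $\widehat{\mathcal A}$-subgroup. So $M_*^\perp$ is a minimal $\mathcal A$-subgroup of order $|L_*|$. But it properly contains the $\mathcal A$-subgroup $P_1$, a contradiction.

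So $\widehat{\mathcal A}$ is in the second case. The subgroup $(pG)^\perp$ of order $p$ and the Hall $p'$-subgroup $P^\perp$ are thus $\widehat{\mathcal A}$-subgroups. Hence $pG$, $P$ and $pP=P\cap pG$ are $\mathcal A$-subgroups.

*Step 3: the action on $P$.* The group $X=\operatorname{Aut}\mathcal A$ preserves the coset partitions of $P$ and $H$, so $X\le\operatorname{Sym}(P)\times\operatorname{Sym}(H)$. Put $N=X\cap(\operatorname{Sym}(P)\times1)$. Then $P\le N\trianglelefteq X$. For a basic set $T$ and $h\in H$, the group $N$ preserves the Cayley digraph on $P$ with connection set $T_h=\{y\in P:y+h\in T\}$.

We show that either (ii) holds or $P$ is the only cyclic subgroup of order $p^k$ in $N$.

Let $k=1$. If $P\trianglelefteq N$, then $P$ is the unique Sylow $p$-subgroup of $N$. Otherwise $p\ge5$ and $N$ is 2-transitive. Then every nonempty $T_h$ with $T$ outside $H$ equals $P^\#$. As at the end of Lemma 4, this gives (ii) with $L=P$ and $M=H$.

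Let $k\ge2$. Since $W=G$, some basic set $T$ with $\partial T\ne\emptyset$ contains an element of level $k$. By Lemmas 5 and 2(a), all of $T$ has level $k$. Identify $P$ with $\mathbb Z_{p^k}$ so that some $T_h$ equals the group $J$ of Lemma 5. Then $N\le\operatorname{Aut}\operatorname{Cay}(P,J)$.

Suppose first that $p\nmid|J|$. Then the elements of $J$ are distinct modulo $p$. An element of $N$ that acts trivially on $P/pP$ and fixes a vertex must therefore fix its out-neighbours, and so is the identity by connectivity. Hence the kernel of $N$ on $P/pP$ is $pP$. Since $N/pP\le\operatorname{Sym}(p)$, the group $P$ is a Sylow $p$-subgroup of $N$.

Let $Z$ be the centralizer of $pP$ in $N$, so that $P\le Z\trianglelefteq N$. The normalizer of $P$ in $Z$ induces on $P$ a $p'$-group of automorphisms fixing $pP$ pointwise. Such automorphisms lie in the $p$-group $\mathcal U_{k-1}$, so they are trivial. Thus $Z$ has a normal $p$-complement. Its orbits have a common length that divides $p^k$ and is coprime to $p$, so the complement is trivial. Therefore $P=Z$ is a normal Sylow subgroup of $N$, as required.

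Suppose next that (3) holds with $i=k$. The sums $2$, $1+u$ and $2u$ are distinct. So a walk of length two in $\operatorname{Cay}(P,J)$ uses the same step twice if and only if it is the only walk of length two between its ends. An automorphism that fixes $0$ and maps $1$ to $s\in J$ therefore maps every $x$ to $sx$. Thus $N\le P\rtimes J$. The square of $x\mapsto ux+t$ is translation by $(u+1)t$, so every element of $N\setminus P$ has order at most $4<2^k$. Again $P$ is the only cyclic subgroup of order $p^k$ in $N$.

*Step 4: conclusion.* Unless (ii) holds, $P$ is characteristic in $N$ and hence normal in $X$. Let $P'$ be any normal cyclic subgroup of $X$ of order $p^k$. The orbits of the normal $p$-subgroup $PP'$ have a common $p$-power length dividing $|G|$, so they are the cosets of $P$. Hence $P'\le N$, and $P'=P$. This is (iii). ∎

## 4. Proof of Theorem A

Write $v^+$ for the out-neighbourhood of a vertex $v$. An isomorphism $\Delta\cong\Sigma\times K_n$ with $n\ge4$ gives two partitions of $V(\Delta)$. One consists of the *lines* $\{\sigma\}\times V(K_n)$, and the other of the *colour classes* $V(\Sigma)\times\{i\}$. We call this pair of partitions a *complete factor* of $\Delta$.

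The next proof begins with the idea behind the Cartesian skeleton; see [6, Chapter 8] and, for digraphs, [15].

**Lemma 6.** *Let $\Delta=\Sigma\times K_n$, $n\ge4$, be strongly connected and twin-free, with constant positive out-degree. Every complete factor of $\Delta$ other than the given one is the middle factor of a decomposition $\Delta=\Sigma''\times K_{n'}\times K_n$ arising from a decomposition $\Sigma=\Sigma''\times K_{n'}$.*

*Proof.* Let the second complete factor come from $\Delta\cong\Sigma'\times K_{n'}$. Call its lines *primed lines*, and let $c,c'$ be the two colourings. The digraph $\Sigma'$ is twin-free with constant positive out-degree, so in $\Sigma'$ an inclusion $\sigma^+\subseteq\tau^+$ forces $\sigma=\tau$.

Let $v\ne w$ lie on a primed line. In primed coordinates, $v=(\rho,a)$ and $w=(\rho,a')$, and
$$v^+\cap w^+=\rho^+\times\big(V(K_{n'})\setminus\{a,a'\}\big).$$
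So $v$ and $w$ are the only vertices whose out-neighbourhoods contain $v^+\cap w^+$. In unprimed coordinates write $v=(\sigma,i)$ and $w=(\tau,j)$. The out-neighbourhood of $(\sigma,j)$ contains $v^+\cap w^+$, so $\sigma=\tau$ or $i=j$.

It follows that each primed line either lies in a line or is monochromatic for $c$. The same holds with the two factors exchanged. In particular, a primed line contained in a line equals that line.

Suppose that some set $F$ is both a line and a primed line. Name the colours so that $c=c'$ on $F$. The set $F^+=\bigcup_{v\in F}v^+$ is a union of lines and also a union of primed lines. For either colouring, a vertex of $F^+$ is an out-neighbour of every vertex of $F$ except the one of its own colour. Hence $c=c'$ on $F^+$. The primed lines in $F^+$ are then not monochromatic for $c$, so they are lines. By strong connectivity the two complete factors coincide, contrary to assumption.

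Therefore $c$ is constant on primed lines and $c'$ is constant on lines. So we may regard $c'$ as a function on $V(\Sigma)$. In primed coordinates one sees that vertices $v,w$ with $c'(v)\ne c'(w)$ lie on the same primed line if and only if
$$\{x\in v^+:c'(x)\ne c'(w)\}=\{x\in w^+:c'(x)\ne c'(v)\}.$$
For $v=(\sigma,i)$ and $w=(\tau,i)$, this condition does not depend on $i$. So there is a partition $\Pi$ of $V(\Sigma)$ such that the primed lines are the sets $F\times\{i\}$ with $F\in\Pi$. The partition $\Pi$ and the colouring $c'$ identify $V(\Sigma)$ with $\Pi\times V(K_{n'})$.

Fix $i\ne j$. We have $\sigma\to\tau$ in $\Sigma$ if and only if $(\sigma,i)\to(\tau,j)$ in $\Delta$. This holds if and only if $c'(\sigma)\ne c'(\tau)$ and the primed line of $(\sigma,i)$ points to that of $(\tau,j)$ in $\Sigma'$. The last condition depends only on the $\Pi$-classes of $\sigma$ and $\tau$. It defines the required digraph $\Sigma''$ on $\Pi$. ∎

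**Proof of Theorem A.**

*The lexicographic factor.* The cosets of $B$ are the classes of vertices with equal out-neighbourhoods. So $b$ and $\Delta=\operatorname{Cay}(G/B,S/B)$ are determined by $\Gamma$ up to isomorphism. We have $\Gamma\cong\Delta[\overline K_b]$ and $\operatorname{Aut}\Gamma\cong\operatorname{Sym}(b)\wr\operatorname{Aut}\Delta$. The digraph $\Delta$ is connected, twin-free and arc-transitive. In any expression as in part 1 the tensor product is twin-free, so it is isomorphic to $\Delta$ and the edgeless factor has order $b$.

*Parts 1 and 2.* Splitting off complete factors for as long as possible, write
$$\Delta=\Gamma_0\times K_{n_1}\times\dots\times K_{n_r},$$
where $n_i\ge4$ and $\Gamma_0$ has no complete factor. The hypotheses of Lemma 6 pass from $\Delta$ to $\Sigma$. So, by induction on $r$, in any such decomposition the $r$ displayed complete factors are the only complete factors of $\Delta$.

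The multiset of the $n_i$ is therefore determined by $\Delta$. So is $\Gamma_0$, which is the quotient of $\Delta$ by the join of the $r$ line partitions. Every automorphism of $\Delta$ permutes the complete factors. It thus induces an automorphism of $\Gamma_0$ and permutes the $r$ partitions into colour classes. Hence
$$\operatorname{Aut}\Delta=\operatorname{Aut}\Gamma_0\times\prod_n\big(\operatorname{Sym}(n)\wr\operatorname{Sym}(m_n)\big).$$
In particular, $\Gamma_0$ is arc-transitive. It is also connected and twin-free.

*The decomposition of $G/B$.* Let $\delta(v,w)$ be the number of positions among the last $r$ in which $v$ and $w$ differ. This function is preserved by $\operatorname{Aut}\Delta$. Since $G/B$ is abelian and transitive, $\delta(v,v^g)$ is independent of $v$ for each $g\in G/B$.

Suppose that $g$ moves position $j$. Then there are positions $i,l\ne j$, possibly equal, and bijections $\alpha,\beta$ such that $(v^g)_j=\alpha(v_i)$ and $(v^g)_l=\beta(v_j)$. Fix all coordinates of $v$ except $v_j$. Varying $v_j$ affects the comparison of $v$ with $v^g$ only in positions $j$ and $l$. For $v_j=\alpha(v_i)$ they agree in position $j$. For $v_j\notin\{\alpha(v_i),\beta^{-1}(v_l)\}$ they differ in both positions. This contradicts the constancy of $\delta(v,v^g)$.

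So $G/B\le\operatorname{Aut}\Gamma_0\times\prod_i\operatorname{Sym}(n_i)$. Its projections $G_0,L_1,\dots,L_r$ are abelian and transitive, hence regular. Comparing orders shows that $G/B$ is their direct sum. Thus $\Gamma_0=\operatorname{Cay}(G_0,S_0)$ is reduced, and the out-neighbourhood $S/B$ of $0$ has the stated form.

*Part 3.* Let $P\ne0$ be a cyclic Sylow subgroup of $G_0$. Let $\mathcal A$ be the Schur ring whose basic sets are the orbits of $(\operatorname{Aut}\Gamma_0)_{(0)}$. Then $S_0$ is basic and $\operatorname{Aut}\mathcal A=\operatorname{Aut}\Gamma_0$.

Case (i) of Theorem B is impossible, since $S_0$ generates $G_0$ and has trivial radical. In case (ii), $S_0\not\subseteq M$, so $S_0=L^\#+T'$ and $\Gamma_0\cong\operatorname{Cay}(M,T')\times K_{|L|}$. This is impossible since $\Gamma_0$ is reduced. Hence (iii) holds. ∎

## 5. Proofs of Theorems C, D and E

**Proof of Theorem C.** Put $X=\operatorname{Aut}\Gamma$, and let $\mathcal A$ be the Schur ring of orbits of $X_{(0)}$. As just shown, Theorem B(iii) holds for every prime dividing $m$. Taking the sum of the corresponding Sylow subgroups and the intersection of their complements, we see that $\mathbb Z_m$ and $D$ are $\mathcal A$-subgroups and that $\mathbb Z_m\trianglelefteq X$. So every element of $X$ has the form $(x,v)\mapsto(ux+t,v^y)$ with $u\in\mathbb Z_m^\times$.

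Let $Y$ be the group of all $y$ that occur, and let $f(y)$ be the set of all $u$ that occur with $y$. Then $J=f(1)$ is a subgroup, each $f(y)$ is a coset of $J$, and $f$ is a homomorphism. Since $G\le X$, the value of $t$ is arbitrary and $D\le\ker f$. The set $S$ is the $X_{(0)}$-orbit of any $(c,d)\in S$, and $c$ is a unit because $S$ generates $G$.

Conversely, for any such data the displayed maps form a group containing $G$, and $S$ is an orbit of its stabilizer of $0$. So this group is arc-transitive on $\operatorname{Cay}(G,S)$. ∎

For Theorem D we use two results on transitive groups of degree $q^2$, as stated in [1, §2].

- **(Wielandt.)** If the group is primitive but not 2-transitive, its Sylow $q$-subgroups are elementary abelian of order $q^2$. Either the Sylow $q$-subgroup is normal, or the group has a transitive imprimitive subgroup of index $2$.
- **(Jones.)** If the group is imprimitive and its Sylow $q$-subgroups are elementary abelian of order $q^2$, then it lies in $\operatorname{Sym}(q)\times\operatorname{Sym}(q)$ in product action.

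**Proof of Theorem D.** The displayed digraphs admit $\operatorname{Sym}(\ell_1)\times\operatorname{Sym}(\ell_2)$, so they are non-normal for $q\ge5$.

Conversely, let $\Gamma=\operatorname{Cay}(G,S)$ be reduced and non-normal, and put $X=\operatorname{Aut}\Gamma$ and $D=\mathbb Z_q^2$. Take $Y$ and $f$ from Theorem C and put $N=\ker f$. Then $D\le N\trianglelefteq Y$ and $1\times N\le X$. Since $\Gamma$ is non-normal, $D$ is not normal in $Y$. In particular $q$ is odd, as $\mathbb Z_2^2\trianglelefteq\operatorname{Sym}(4)$.

The projection $S_D$ of $S$ to $D$ is a $Y_{(0)}$-orbit generating $D$. The group $N$ is not 2-transitive, since otherwise $\Gamma$ would have a tensor factor $K_{q^2}$.

We claim that $D$ is a Sylow $q$-subgroup of $N$. If not, $D$ is properly contained in its normalizer in a Sylow $q$-subgroup. Then $N_{(0)}$ contains a transvection $\tau$ of $D$, say with axis $\ell$. By Wielandt's result, $N$ is imprimitive. A nontrivial block containing $0$ is a subgroup of order $q$ stabilized by $\tau$, so it is $\ell$. This unique block system is preserved by $Y$, and hence $S_D\cap\ell=\emptyset$. The $\langle\tau\rangle$-orbits outside $\ell$ are cosets of $\ell$, so $\ell\le\operatorname{rad}(S)$. This contradiction proves the claim.

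Thus $D$ is not normal in $N$, since otherwise it would be characteristic in $N$ and normal in $Y$. By the two quoted results, $N$ has a subgroup $N'$ of index at most $2$ with
$$D=\ell_1\oplus\ell_2\le N'\le\operatorname{Sym}(\ell_1)\times\operatorname{Sym}(\ell_2).$$
Let $R_i\le\operatorname{Sym}(\ell_i)$ be the normal closure of $\ell_i$ in $N'$. Then $R=R_1\times R_2$ is the subgroup generated by all $q$-elements of $N$, so $R\trianglelefteq Y$. Hence $R\ne D$; say $R_1\ne\ell_1$. As $R_1$ is generated by its $q$-elements, $\ell_1$ is not normal in $R_1$. So $q\ge5$ and $R_1$ is 2-transitive.

It follows that the coset partitions of $\ell_1$ and $\ell_2$ are the only nontrivial block systems of $R$. So $Y$ permutes these two systems, and also their kernels $R_1$ and $R_2$ in $R$.

If $S_D\cap\ell_2=\emptyset$, the action of $R_1$ gives $S=\ell_1^\#+S'$ with $S'\subseteq\mathbb Z_m\oplus\ell_2$. Then $K_q$ is a tensor factor of $\Gamma$, which is excluded. So the orbit $S_D$ meets $\ell_2$, and hence lies in $\ell_1^\#\cup\ell_2^\#$. Since it generates $D$, some element of $Y_{(0)}$ swaps $\ell_1$ and $\ell_2$. Thus $R_2$ is also 2-transitive, and
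$$S=(T_1\times\ell_1^\#)\cup(T_2\times\ell_2^\#)$$
for some $T_1,T_2\subseteq\mathbb Z_m^\times$.

The subgroup of $X_{(0)}$ stabilizing $\ell_1$ has index $2$ and is transitive on each of the two parts. Let $J$ be the group of multipliers it induces on $\mathbb Z_m$, and let $u$ be the multiplier of an element of $X_{(0)}$ outside it. Then $u^2\in J$, and $T_1=cJ$ and $T_2=cuJ$ for any $c\in T_1$. ∎

**Proof of Theorem E.** First, every subgroup $E$ of $D$ is a $\mathrm{CI}^{(2)}$-group. Indeed, a simultaneous isomorphism between Cayley digraphs of $E$ can be applied in every coset of $E$. This gives a simultaneous isomorphism between the Cayley digraphs of $D$ with the same connection sets, and it preserves $\operatorname{Cay}(D,E)$. So the corresponding automorphism of $D$ can be chosen to stabilize $E$.

Put $G=\mathbb Z_m\oplus D$. Let $\operatorname{Cay}(G,S)\cong\operatorname{Cay}(G,S')$ be connected and arc-transitive. Apply Theorem A to both, using primes for the second. Then $|B|=|B'|$ and $\Gamma_0\cong\Gamma_0'$, and after reordering $|L_i|=|L_i'|$.

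Every Sylow subgroup of $G$ is cyclic or elementary abelian, so sections of $G$ of equal order are isomorphic. Hence $L_i\cong L_i'$, and we may identify both $G_0$ and $G_0'$ with $C\oplus E$, where $C$ is cyclic of order dividing $m$ and $E\le D$.

Let $\varphi\colon\Gamma_0\to\Gamma_0'$ be an isomorphism fixing $0$. By the uniqueness in Theorem A(3), $\varphi$ normalizes $C$, so it preserves the partition into $C$-cosets.

By Theorem C, the centralizer of $C$ in $\operatorname{Aut}\Gamma_0$ is $C\times\ker f$. Its elements of order coprime to $|C|$ lie in $\ker f$ and include $E$. So they generate a group whose orbits are the $E$-cosets. The same holds for $\Gamma_0'$, and therefore $\varphi$ preserves the partition into $E$-cosets. Thus $\varphi=(\varphi_C,\varphi_E)$ with $\varphi_C\in\operatorname{Aut}C$ and $\varphi_E\in\operatorname{Sym}(E)$.

For $x\in C$ put $F_x=\{v\in E:(x,v)\in S_0\}$, and define $F_x'$ similarly from $S_0'$. For every $x$ with $F_x\neq\emptyset$, the permutation $\varphi_E$ maps $\operatorname{Cay}(E,F_x)$ to $\operatorname{Cay}(E,F'_{\varphi_C(x)})$. So a single $\psi\in\operatorname{Aut}E$ maps each $F_x$ to $F'_{\varphi_C(x)}$. The group isomorphism $(\varphi_C,\psi)$ then maps $S_0$ to $S_0'$.

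Combining it with isomorphisms $L_i\to L_i'$ gives an isomorphism $G/B\to G/B'$ that maps $S/B$ to $S'/B'$. This lifts to an automorphism of $G$, one Sylow subgroup at a time. In the cyclic case one lifts a unit, and in the elementary abelian case one chooses complements. The lift maps $S$ to $S'$. ∎

## 6. Sharpness of Theorem A(3)

**The Sylow subgroup must be cyclic.** For a prime $q\ge5$, the Cartesian product $K_q\,\square\,K_q$ is a connected arc-transitive Cayley graph of $\mathbb Z_q^2$. Two distinct vertices share fewer than half of their neighbours. In $\Sigma\times K_n$ with $n\ge4$, two vertices of a line share at least two thirds of their out-neighbours. Hence $K_q\,\square\,K_q$ is reduced. Its automorphism group contains $\operatorname{Sym}(q)\times\operatorname{Sym}(q)$, which does not normalize $\mathbb Z_q^2$.

**"Abelian" cannot be weakened to "nilpotent".** Write $F=\operatorname{SL}_2(3)=Q_8\rtimes\langle t\rangle$ with $t$ of order $3$. Let $S$ be the conjugacy class of $t$, which has size $4$. The Cayley digraph $\operatorname{Cay}(F,S)$ is connected, and it is arc-transitive under left and right multiplications.

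The radical of $S$ is a normal subgroup of $F$ of order dividing $4$, so it lies in $\{\pm1\}$. It is trivial because $-t$ has order $6$. Thus the digraph is twin-free. A tensor factor $K_n$ with $n\ge4$ would require both $n-1\mid4$ and $n\mid24$, which is impossible.

The left multiplications by $Q_8$ and the right multiplications by $\langle t\rangle$ generate a regular group $Q_8\times\mathbb Z_3$. So the digraph is a Cayley digraph of this nilpotent group. Its cyclic Sylow $3$-subgroup is not normalized by the right multiplications by $F$.
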